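\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Global bounds and blow-up for Forchheimer gas flows]{Global bounds and blow-up for Forchheimer flows of gases in heterogeneous porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

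\begin{abstract}
We consider the doubly nonlinear parabolic equation for Forchheimer flows of isentropic gases in heterogeneous porous media, with gravity and a prescribed volumetric flux on the boundary. Celik, Hoang and Kieu estimated its solutions for a short time, assuming high integrability of the initial data and of several weights. Let $\gamma$ be the specific heat ratio and $\bar\alpha_N$ the degree of the Forchheimer polynomial. We prove that if $\gamma\ge\max\{1,\bar\alpha_N\}$, then every solution of finite mass is bounded at all positive times, with an explicit estimate and no smallness condition. For all other parameters, smooth solutions can blow up in finite time, and we prove a short-time estimate. For the gas model the coefficients need no lower bound, and the required integrability reduces to one inequality, which is optimal up to the case of equality.
\end{abstract}

\maketitle
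\tableofcontents

\section{Introduction and the model}\label{intro}

A gas moving slowly through a porous medium obeys Darcy's law. At larger Reynolds numbers the drag is not linear in the velocity, and one of Forchheimer's laws is used instead, see \cite{Bear}. With density $\rho$, velocity $v$, pressure $\mathsf p$ and gravitational acceleration $\vec g$, these laws take the form \cite{CHK1,CHK2,CHK}
\begin{equation}\label{law}
g(x,\rho|v|)\,v=-\nabla\mathsf p+\rho\vec g,\qquad g(x,s)=\sum_{i=0}^N a_i(x)s^{\bar\alpha_i}.
\end{equation}
Here $N\ge1$, $0=\bar\alpha_0<\dots<\bar\alpha_N$, the $a_i\ge0$ are measurable, and $a_0,a_N>0$. The degree $\bar\alpha_N$ is $1$ for the two-term law, $2$ for the three-term law, and less than $1$ for the power law. For $y\in\R^n$, let $\X(x,y)$ be the unique vector $F$ with $g(x,|F|)F=y$.

\medskip\noindent\emph{Isentropic gases.} Let $\mathsf p=c\rho^\gamma$ with $\gamma\ge1$, and put $u=\frac{c\gamma}{\gamma+1}\rho^{\gamma+1}$ and $\lambda=1/(\gamma+1)$. Then $\rho$ is a multiple of $u^\lambda$, and \eqref{law} becomes $\rho v=-\X(x,\nabla u-\rho^2\vec g)$. We insert this in the continuity equation and prescribe the normal velocity on the boundary. After absorbing constants into the porosity, the boundary data and $\vec g$, the problem is
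\begin{equation}\label{pb}
\begin{cases}
\phi(x)(u^\lambda)_t=\nabla\cdot\X(x,\nabla u+\Z(u))&\text{in }U\times(0,\infty),\\
\X(x,\nabla u+\Z(u))\cdot\vec\nu+\psi(x,t)u^\lambda=0&\text{on }\Gamma\times(0,\infty),\\
u(x,0)=u_0(x)&\text{in }U,
\end{cases}
\end{equation}
with
\begin{equation}\label{grav}
\Z(u)=-u^{2\lambda}\vec g.
\end{equation}
Throughout, $U\subset\R^n$, $n\ge2$, is bounded and open, with $C^1$-boundary $\Gamma$ and outer normal $\vec\nu$, and $\phi>0$. As in \cite{CHK}, we allow any $\lambda>0$ and any $\Z$ with
\begin{equation}\label{Zb}
|\Z(u)|\le C_Zu^{2\lambda}.
\end{equation}
By the \emph{gas case} we mean that $\lambda\le1/2$ and \eqref{grav} holds. We write
\begin{equation}\label{pL}
p=\frac{2+\bar\alpha_N}{1+\bar\alpha_N}\in(1,2),\qquad \kappa=p-1-\lambda,\qquad \Lambda=\lambda\max\{2,1+\bar\alpha_N\}.
\end{equation}
The number $p$ is denoted by $2-a$ in \cite{CHK}. The condition $\Lambda\le1$ means $\kappa\ge0$ and $\lambda\le1/2$, that is, $\gamma\ge\max\{1,\bar\alpha_N\}$.

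\medskip\noindent\emph{Earlier work.} Slightly compressible Forchheimer flows in heterogeneous media were studied in \cite{CH1,CH2}. For gases in homogeneous media, $L^\infty$-estimates were obtained in \cite{CHK1}, and with gravity in \cite{CHK2}. Those two papers distinguish the regimes $\kappa\ge0$ and $\kappa<0$ and concentrate on the second. The closest work is that of Celik, Hoang and Kieu \cite{CHK}. Their main result, Theorem 4.6 there, bounds the solutions of \eqref{pb} on a short time interval whose length depends on the data. It requires $u_0$ and several combinations of $\phi$, the $a_i$ and their reciprocals to lie in high Lebesgue spaces.

For model equations with constant coefficients and no drift, the balance between diffusion and boundary inflow has been studied for a long time, see \cite{Filo,GL,LML}. The condition $\kappa\ge0$ is the threshold that this theory suggests. Integrability conditions on degenerate coefficients go back to \cite{Tru}. Recent interior results are in \cite{BS,AAKT} for elliptic equations and in \cite{GPS} for parabolic ones. They do not involve a boundary inflow.

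\medskip\noindent\emph{Results.} We determine when the restriction to short times can be removed.
\begin{enumerate}
\item If $\Lambda\le1$, every solution of finite mass satisfies an $L^\infty$-estimate at every positive time, in terms of the initial mass and the inflow only (Theorem \ref{global}). This covers all gases under the two-term and power laws.
\item If $\Lambda>1$, no such estimate exists. In a homogeneous medium with gravity and uniform inflow, no positive classical solution is global (Theorem \ref{blow}). This covers the three-term law with $\gamma<2$.
\item For every $\lambda$, a short-time estimate holds for $u_0\in L^\alpha_\phi$ with $\alpha\ge\lambda$ and $\alpha$ above an explicit number $\alpha_*$ (Theorem \ref{local}). In homogeneous media this number is optimal (Theorem \ref{optalpha}).
\item In the gas case with bounded porosity, we assume only that $a_i\in L^\sigma$, $1/\phi\in L^\mu$ and $\psi^-=\max\{0,-\psi\}\in L^\ell_tL^q_x$, where
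\[
\Big(1-\frac1\ell\Big)\Big(p-\frac{n(p-1)}\sigma\Big)>1+\frac{n-1}q+\frac n{\mu\ell}.
\]
The global estimate is false if this inequality is strictly reversed (Theorem \ref{optint}).
\end{enumerate}
For bounded porosity, the hypotheses of \cite[Theorem 4.6]{CHK} imply ours, see Remark \ref{compare}. As in \cite{CHK}, we estimate given solutions and do not prove an existence theorem.

The proofs use bounded truncations instead of powers of $u$ as test functions. This device, and the weak-type estimates it gives, come from the $L^1$-theory of \cite{B6,BM}. We combine it with De Giorgi's iteration, see \cite{DiB}, and with the classical piezometric head of a compressible fluid, see \cite{Bear}.

Section \ref{ineq} contains the assumptions and the weighted inequalities. In Section \ref{integral} we estimate the level sets of a solution for short time, and its mass for all time. The $L^\infty$-estimates are proved in Section \ref{supsec}. Section \ref{sharp} derives the blow-up and optimality results from one family of travelling waves.

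\section{Weighted inequalities for level sets}\label{ineq}

A prime on an exponent denotes its H\"older conjugate, and $1/\infty=0$. The weights are
\[
M=\sum_{i=0}^Na_i,\qquad W=M^{1-p},\qquad
B=\begin{cases}0&\text{in the gas case},\\ a_N^{1-p}&\text{otherwise}.\end{cases}
\]
We write $L^\alpha_\phi$ for $L^\alpha(U,\phi\dd x)$.

\begin{assumption}\label{A}
There are $\sigma,\tau,q,\ell\in[1,\infty]$ and $\mu\in(0,\infty]$ such that
\[
M\in L^\sigma(U),\quad \phi+B\in L^\tau(U),\quad 1/\phi\in L^\mu(U),\quad
\Psi(t):=\|\psi^-(\cdot,t)\|_{L^q(\Gamma)}\in L^\ell_{\rm loc}([0,\infty)),
\]
and the number $b=p-n(p-1)/\sigma$ satisfies
\begin{align}
b&>\frac n\tau,\label{H1}\\
\frac b{\ell'}&>1+\frac{n-1}q+\frac n{\mu\ell}.\label{H2}
\end{align}
\end{assumption}

This assumption is in force in Sections \ref{ineq}--\ref{supsec}. Condition \eqref{H2} implies
\begin{equation}\label{cons}
b>1+\frac{n-1}q,\qquad \sigma>n,\qquad \frac1{\ell'}>\frac1p.
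\end{equation}
In the gas case with bounded $\phi$ one takes $\tau=\infty$, and then \eqref{H1} is automatic. If \eqref{H2} holds with $\ell=\infty$, it also holds with a large finite $\ell$.

With $d=n+n/\mu$, define the positive numbers
\begin{equation}\label{epsdef}
\begin{gathered}
\eps_0=\frac{b-n/\tau}{n-n/\tau},\qquad \eps_1=\frac{b-n/\tau}d,\qquad
\eps_2=\frac1d\Big(\frac b{\ell'}-1-\frac{n-1}q-\frac n{\mu\ell}\Big),\\
\eps_3=\frac{b-n/\sigma}d=\frac pd\Big(1-\frac n\sigma\Big),\qquad \eps=\min_{0\le i\le3}\eps_i,
\end{gathered}
\end{equation}
and let
\begin{equation}\label{astar}
\alpha_*=\max\Big\{0,\ \frac{-\kappa}{\eps_0},\ \frac{p(2\lambda-1)}{\eps_1},\ \frac{-\kappa}{\ell'\eps_2}\Big\},\qquad
\beta=\max\{0,\kappa+p(2\lambda-1)\}.
\end{equation}
If $\Lambda\le1$, then $\alpha_*=0$ and $0\le\beta\le\kappa$.

Constants $C,c,C_i>0$ depend only on $n$, $U$, $\lambda$, $\bar\alpha_N$, $C_Z$, the exponents above, the exponent $\alpha$ introduced later, and upper bounds for $\|M\|_{L^\sigma}$, $\|\phi+B\|_{L^\tau}$ and $\|1/\phi\|_{L^\mu}$.

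\begin{lemma}\label{struct}
For $x\in U$ and $y,z\in\R^n$,
\begin{align}
\X(x,y)\cdot y&\ge W|y|^p-M,\label{X1}\\
\X(x,y+z)\cdot y&\ge\tfrac14W|y|^p-M-Ca_N^{1-p}|z|^p.\label{X2}
\end{align}
\end{lemma}

\begin{proof}
Let $s=|\X(x,y)|$. Then $|y|=sg(x,s)$ and $\X(x,y)\cdot y=s|y|\ge a_Ns^{p'}$. If $s\le1$, then $|y|\le M$, so $W|y|^p\le M$. If $s\ge1$, then $|y|\le Ms^{1/(p-1)}$, so $W|y|^p\le s|y|$. This proves \eqref{X1}.

For $F=\X(x,y+z)$, Young's inequality gives
\[
|F||z|\le\tfrac12a_N|F|^{p'}+Ca_N^{1-p}|z|^p\le\tfrac12F\cdot(y+z)+Ca_N^{1-p}|z|^p.
\]
Hence $F\cdot y\ge\frac12F\cdot(y+z)-Ca_N^{1-p}|z|^p$. Now \eqref{X2} follows from \eqref{X1}, the inequality $|y+z|^p\ge\frac12|y|^p-|z|^p$, and $W\le a_N^{1-p}$.
\end{proof}

The next lemma takes the place of the weighted Sobolev and trace theorems of \cite{CHK}.

\begin{lemma}\label{level}
There is a constant $m_*\in(0,1]$ with the following property. Let $\zeta\in W^{1,1}(U)$, $0\le\zeta\le1$, and suppose
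\[
D:=\int_UW|\nabla\zeta|^p\dd x<\infty,\qquad \int_{\{\zeta>0\}}\phi\dd x\le m\le m_*.
\]
Then the sets $S=\{x\in U:\zeta=1\}$ and $\Sigma=\{x\in\Gamma:\zeta=1\}$ satisfy
\begin{gather}
\int_S\phi\dd x\le Cm^{\eps_0}D,\qquad \int_SB\dd x\le Cm^{\eps_1}D,\qquad \int_SM\dd x\le Cm^{\eps_3}D,\label{Lin}\\
|\Sigma|^{1/q'}\le Cm^{1/\ell+\eps_2}D^{1/\ell'}.\label{Lbd}
\end{gather}
\end{lemma}

\begin{proof}
Let $A=\{\zeta>0\}$. H\"older's inequality and $1/\phi\in L^\mu$ give
\begin{equation}\label{Am}
|A|\le Cm^{\mu/(1+\mu)}=Cm^{n/d}.
\end{equation}
The set $U$ has finitely many components. We choose $m_*$ so that $A$ fills at most half of each of them. By Poincar\'e's inequality, the Sobolev and trace inequalities then hold for $\zeta$ with only the gradient on the right-hand side.

Define $r\in(1,p]$ by $p/r=1+(p-1)/\sigma$. By H\"older's inequality, $\|\nabla\zeta\|_{L^r}^p\le\|M\|_{L^\sigma}^{p-1}D$. The Sobolev exponent of $r$ is $np/(n-b)$, and its trace exponent is $(n-1)p/(n-b)$. Therefore
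\begin{equation}\label{SS}
|S|^{1-b/n}\le CD,\qquad |\Sigma|\le CD^{\frac{n-1}{n-b}}.
\end{equation}
Since $S\subset A$,
\[
\int_SB\dd x\le C|S|^{1-1/\tau}\le C|A|^{b/n-1/\tau}D\le Cm^{\eps_1}D.
\]
The same argument with $\sigma$ in place of $\tau$ applies to $M$. Since $(1-1/\tau)(1-\eps_0)=1-b/n$,
\[
\int_S\phi\dd x\le m^{\eps_0}\Big(\int_S\phi\dd x\Big)^{1-\eps_0}\le Cm^{\eps_0}|S|^{1-b/n}\le Cm^{\eps_0}D.
\]

The trace inequality in $W^{1,1}$ gives $|\Sigma|\le C\|\nabla\zeta\|_{L^1}\le CD^{1/p}|A|^{1-1/r}$. This bound and the second one in \eqref{SS} are the two endpoint cases of
\[
|\Sigma|\le CD^\theta|A|^{\frac{n-1-\theta(n-b)}n},\qquad \frac1p\le\theta\le\frac{n-1}{n-b}.
\]
The other cases follow by taking geometric means. By \eqref{cons}, the value $\theta=q'/\ell'$ is admissible. Raise the inequality to the power $1/q'$ and use \eqref{Am}. The resulting exponent of $m$ is
\[
\frac1d\Big(\frac{n-1}{q'}-\frac{n-b}{\ell'}\Big)=\frac1\ell+\eps_2.\qedhere
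\]
\end{proof}

\section{Integral estimates}\label{integral}

\subsection{Truncations}
We work with the level sets of a function $w\ge u$. Outside the gas case, let $w=u$ and $k_0=1$. In the gas case, let
\[
h(s)=\int_1^sz^{-2\lambda}\dd z,\qquad \xi(x)=\max_{y\in\bar U}\vec g\cdot(y-x)\ge0,\qquad k_0=\exp\big(\max_{\bar U}\xi\big),
\]
and define $w$ by $h(w)=h(u)+\xi(x)$. For $\lambda=1/2$ this means $w=\e^\xi u$. Since $2\lambda\le1$, we have $h(s_2)-h(s_1)\ge\ln(s_2/s_1)$ for $s_2\ge s_1\ge1$. Thus $w\ge k_0$ implies $u\ge1$ and
\begin{equation}\label{uw}
u\le w\le k_0u.
\end{equation}
On the same set, differentiation gives
\begin{equation}\label{head}
\nabla u+\Z(u)=\vartheta\nabla w,\qquad \frac{\partial u}{\partial w}=\vartheta,\qquad\text{where }\vartheta=(u/w)^{2\lambda}\in[1/k_0,1].
\end{equation}
We use \eqref{head} and \eqref{X1} in the gas case, and \eqref{X2} and \eqref{Zb} otherwise. In both cases,
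\begin{equation}\label{coer}
\X(x,\nabla u+\Z(u))\cdot\nabla w\ge cW|\nabla w|^p-M-CBw^{2\lambda p}\quad\text{on }\{w\ge k_0\}.
\end{equation}

For $s\ge k_0$ and $0<\theta\le1$, the truncation
\[
\zeta_{s,\theta}=\min\Big\{1,\frac{(w-s)^+}{\theta s}\Big\}
\]
is a Lipschitz function of $(x,u)$.

\begin{definition}\label{sol}
A function $u\ge0$ is a \emph{solution} of \eqref{pb} on $[0,T]$ if $u^\lambda\in C([0,T];L^1_\phi)$, $u(\cdot,0)=u_0$, $u(\cdot,t)\in W^{1,1}(U)$ for a.e.\ $t$, and the following holds for $\zeta\equiv1$ and for every $\zeta=\zeta_{s,\theta}$. The function
\[
E(t)=\int_U\phi(x)\int_0^{u(x,t)}\zeta(x,z)\dd(z^\lambda)\dd x
\]
is absolutely continuous, and
\begin{equation}\label{weak}
E'(t)+\int_U\X(x,\nabla u+\Z(u))\cdot\nabla[\zeta(x,u)]\dd x+\int_\Gamma\psi u^\lambda\zeta(x,u)\dd S=0
\end{equation}
for a.e.\ $t$, both integrands being integrable in space and time. A solution on $[0,T)$ is a solution on each compact subinterval.
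\end{definition}

Identity \eqref{weak} is what one gets by multiplying the equation by $\zeta$ and integrating by parts. So the definition spells out, in the manner of renormalized solutions \cite{BM}, the regularity that is taken for granted in \cite{CHK}. We do not assume that $u$ is bounded.

Let $u$ be a solution, and fix $\alpha\ge\lambda$. Write $E_{s,\theta}$ for the function $E$ with $\zeta=\zeta_{s,\theta}$, and put
\begin{gather*}
m(s,t)=\int_{\{w>s\}}\phi\dd x,\qquad D_{s,\theta}(t)=\int_UW|\nabla\zeta_{s,\theta}|^p\dd x,\\
G_U(s,t)=s^{\alpha-\lambda-1}\int_{\{w>s\}}(M+s^{2\lambda p}B)\dd x,\qquad
G_\Gamma(s,t)=s^\alpha\int_{\Gamma\cap\{w>s\}}\psi^-\dd S,
\end{gather*}
and $G=G_U+G_\Gamma$.

\begin{lemma}\label{energy}
For $s\ge k_0$ and $0<\theta\le1$,
\begin{equation}\label{Em}
c\,\theta s^\alpha m((1+\theta)s,t)\le s^{\alpha-\lambda}E_{s,\theta}(t)\le C\sum_{j\ge0}(2^js)^\alpha m(2^js,t),
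\end{equation}
and, for a.e.\ $t$,
\begin{align}
s^{\alpha-\lambda}E_{s,\theta}'+c\,\theta^{p-1}s^{\alpha+\kappa}D_{s,\theta}
&\le\frac C\theta G_U(s,t)+s^{\alpha-\lambda}\int_{\Gamma\cap\{w>s\}}\psi^-u^\lambda\dd S\label{en1}\\
&\le\frac C\theta\sum_{j\ge0}G(2^js,t).\label{en2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{uw} and \eqref{head}, $\partial(u^\lambda)/\partial w\ge cs^{\lambda-1}$ for $s\le w\le2s$. Integrating $\zeta_{s,\theta}$ over the levels between $s$ and $(1+\theta)s$ gives the lower bound in \eqref{Em}.

We have $\nabla\zeta_{s,\theta}=(\theta s)^{-1}\nabla w$ on $\{s<w<(1+\theta)s\}$, and $\nabla\zeta_{s,\theta}=0$ a.e.\ elsewhere. So \eqref{en1} follows from \eqref{weak} and \eqref{coer}.

Finally, $E_{s,\theta}\le\int_{\{w>s\}}\phi u^\lambda\dd x$. Because $\alpha\ge\lambda$,
\[
s^{\alpha-\lambda}u^\lambda\mathbf 1_{\{w>s\}}\le2^\lambda\sum_{j\ge0}(2^js)^\alpha\mathbf 1_{\{w>2^js\}}.
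\]
This gives the upper bound in \eqref{Em}, and also \eqref{en2}.
\end{proof}

\subsection{Level sets for short time}
The number $L\ge1$ below is a large constant, fixed in Proposition \ref{weaktype}. Until then, no other constant depends on it.

\begin{assumption}\label{B}
Let $\alpha\ge\lambda$ and $\alpha>\alpha_*$. Let $u$ be a solution on $[0,T]$ with
\begin{equation}\label{class}
u^\alpha\in C([0,T];L^1_\phi),\qquad \psi^-u^\alpha\in L^1(\Gamma\times(0,T)).
\end{equation}
Let $Y$, $P$ and $k$ be numbers with
\begin{equation}\label{kdef}
Y\ge1+\int_U\phi u_0^\alpha\dd x,\qquad P\ge\max\{1,\|\Psi\|_{L^\ell(0,T)}\},\qquad k=\big(LYP^{1/\eps_2}\big)^{\frac1{\alpha-\alpha_*}},
\end{equation}
and suppose that
\begin{equation}\label{small}
k^\alpha\int_0^T\big(k^\beta+\Psi(t)\big)\dd t\le Y.
\end{equation}
\end{assumption}

Condition \eqref{class} is automatic if $\alpha=\lambda$ or if $u$ is bounded. Since $\int_0^T\Psi\dd t\le PT^{1/\ell'}$, condition \eqref{small} holds once $T$ is below a negative power of $LYP$. We take $L$ so large that $k\ge k_0$.

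\begin{lemma}\label{onelevel}
Under Assumption \ref{B}, let $I\subset[0,T]$ be an interval, $s\ge k$, $0<\theta\le1$ and $(1+\theta)s\le\bar s\le4s$. Suppose that $0<y\le m_*LY$ and $m(s,t)\le ys^{-\alpha}$ on $I$. Put
\[
\Delta=s^{\alpha+\kappa}\int_ID_{s,\theta}\dd t,\qquad \eta=\Big[\frac y{LY}\Big(\frac ks\Big)^{\alpha-\alpha_*}\Big]^\eps.
\]
Then
\begin{gather}
\bar s^\alpha\int_Im(\bar s,t)\dd t\le Cy^{\eps_0}s^{-\kappa-\alpha\eps_0}\Delta,\label{O1}\\
\int_IG_U(\bar s,t)\dd t\le C\eta\Delta,\qquad \int_IG_\Gamma(\bar s,t)\dd t\le C\eta(\Delta+y).\label{O2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{kdef}, the number $\bar m=ys^{-\alpha}$ equals $\eta^{1/\eps}P^{-1/\eps_2}s^{-\alpha_*}$. Hence $\bar m\le m_*$. By the definition of $\alpha_*$, and since $\eta\le1$,
\begin{equation}\label{three}
\bar m^{\eps_3}\le\eta,\qquad s^{p(2\lambda-1)}\bar m^{\eps_1}\le\eta,\qquad Ps^{-\kappa/\ell'}\bar m^{\eps_2}\le\eta.
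\end{equation}
We apply Lemma \ref{level} to $\zeta_{s,\theta}$, which equals $1$ where $w>\bar s$. The first inequality in \eqref{Lin} gives \eqref{O1}. The other two, with $\lambda+1+\kappa=p$, give
\[
\int_IG_U(\bar s,t)\dd t\le C\big(s^{-p}\bar m^{\eps_3}+s^{p(2\lambda-1)}\bar m^{\eps_1}\big)\Delta.
\]
By \eqref{Lbd} and H\"older's inequality in $x$ and in $t$,
\[
\int_IG_\Gamma(\bar s,t)\dd t\le Cs^\alpha P\bar m^{1/\ell+\eps_2}\big(s^{-\alpha-\kappa}\Delta\big)^{1/\ell'}
=CPs^{-\kappa/\ell'}\bar m^{\eps_2}y^{1/\ell}\Delta^{1/\ell'}.
\]
Now \eqref{O2} follows from \eqref{three}.
\end{proof}

\begin{proposition}\label{weaktype}
There are constants $C_0$ and $L\ge C_0/m_*$ such that, under Assumption \ref{B}, the levels $s_j=2^jk$ satisfy
\begin{equation}\label{wt}
s_j^\alpha\sup_{[0,T]}m(s_j,t)+s_j^{\alpha+\kappa}\int_0^TD_{s_j,1}\dd t\le C_0Y\qquad\text{for all }j\ge1.
\end{equation}
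\end{proposition}

\begin{proof}
Let $\mathcal N(t)=\sup_{j\ge0}s_j^{\alpha-\lambda}E_{s_j,1}(t)$. By \eqref{uw}, $\zeta_{s_j,1}$ vanishes for $u<s_j/k_0$. So $s_j^{\alpha-\lambda}\int_0^u\zeta_{s_j,1}\dd(z^\lambda)$ is a Lipschitz function of $u^\alpha$, uniformly in $j$ and $x$. Hence $\mathcal N$ is continuous and $\mathcal N(0)\le CY$. By \eqref{Em},
\[
m(s_j,t)\le C_1\mathcal N(t)s_j^{-\alpha}\qquad\text{for }j\ge1.
\]

Let $K\ge1$ be a constant to be chosen, let $L\ge(C_1+1)K/m_*$, and put $\eta_0=(C_1K/L)^\eps$. Suppose that $\mathcal N\le KY$ on an interval $I=[0,t_1]$. The numbers
\[
\Delta_j=s_j^{\alpha+\kappa}\int_ID_{s_j,1}\dd t
\]
are finite by \eqref{en1}. For $j\ge2$, apply Lemma \ref{onelevel} with $s=s_{j-1}$, $\bar s=s_j$, $\theta=1$ and $y=C_1KY$. It gives
\begin{equation}\label{Gj}
\int_IG_U(s_j,t)\dd t\le C\eta_0\Delta_{j-1},\qquad
\int_IG(s_j,t)\dd t\le C\eta_02^{-j(\alpha-\alpha_*)\eps}(\Delta_{j-1}+C_1KY).
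\end{equation}
For $j=0,1$, condition \eqref{small} gives
\begin{equation}\label{G01}
\int_IG(s_j,t)\dd t\le Ck^\alpha\int_0^T(k^\beta+\Psi)\dd t\le CY.
\end{equation}

We first check that $\Delta=\sup_j\Delta_j$ is finite. By \eqref{en1}, \eqref{uw} and \eqref{Gj},
\[
\Delta_j\le CY+C\int_0^T\!\!\int_\Gamma\psi^-u^\alpha\dd S\dd t+C\eta_0\Delta_{j-1}\qquad\text{for }j\ge2.
\]
If $L$ is so large that $C\eta_0\le1/2$, then $\Delta<\infty$ by \eqref{class}.

Next, integrate \eqref{en2} with $s=s_j$ and $\theta=1$, take the supremum in $j$, and use \eqref{Gj} and \eqref{G01}. We obtain
\[
\sup_I\mathcal N+\Delta\le C_2Y+C_3\eta_0(\Delta+C_1KY).
\]
Here $C_2$ and $C_3$ do not depend on $K$ or $L$, and we may assume $\mathcal N(0)\le C_2Y$. Choose $K=2C_2+2$. Then choose $L$ so large that, in addition, $C_3\eta_0\le1/2$ and $C_3\eta_0C_1K\le1$. It follows that
\[
\sup_I\mathcal N+\tfrac12\Delta\le\tfrac12KY.
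\]
By continuity, $\mathcal N$ never reaches $KY$ on $[0,T]$. So the last inequality holds with $I=[0,T]$, and \eqref{wt} follows with $C_0=(C_1+1)K$.
\end{proof}

From now on $L$ is fixed, and constants may depend on it.

\subsection{The mass for all time}
For $\ell<\infty$, we measure the inflow by
\begin{equation}\label{Pdef}
\mathcal P(t)=\sum_{i=0}^\infty\big(P_i+P_i^\ell\big),\qquad P_i=\|\Psi\|_{L^\ell((i,i+1)\cap(0,t))}.
\end{equation}
Thus $\mathcal P(t)\le1+t+2\int_0^t\Psi^\ell$, and $\mathcal P=0$ if $\psi\ge0$.

\begin{theorem}\label{mass}
Let $\Lambda\le1$ and $\ell<\infty$. Every solution on $[0,T]$ satisfies
\[
1+\int_U\phi u^\lambda(x,t)\dd x\le\e^{C\mathcal P(t)}\Big(1+\int_U\phi u_0^\lambda\dd x\Big)\qquad\text{for }0\le t\le T.
\]
\end{theorem}

\begin{proof}
We take $\alpha=\lambda$, and recall that $\alpha_*=0$ and $0\le\beta\le\kappa$. Write $\mathcal M(t)=1+\int_U\phi u^\lambda\dd x$. Let $I=[t_1,t_2]\subset[0,T]$ have length at most $1$, and suppose that
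\[
\varpi:=\|\Psi\|_{L^\ell(I)}\le\frac1{2L}.
\]
Put $Y=\max_I\mathcal M$ and $P=1$, so that $k^\lambda=LY$.

Divide $I$ into $\lceil2Lk^\kappa\rceil$ equal intervals. On each of them $\int(k^\beta+\Psi)\dd t\le1/L$, which is \eqref{small}. We apply Proposition \ref{weaktype} on each interval and add the gradient estimates. For $j\ge1$ this gives
\[
\sup_Im(s_j,t)\le m_*2^{-j\lambda},\qquad \int_ID_{s_j,1}\dd t\le Ck^\kappa Ys_j^{-\lambda-\kappa}\le C2^{-j(p-1)}.
\]
The number of intervals has cancelled against the factor $k^{-\kappa}$ in \eqref{wt}, so these bounds do not depend on $Y$.

For $j\ge2$, apply \eqref{Lbd} to $\zeta_{s_{j-1},1}$ and use H\"older's inequality. We find
\[
\int_IG_\Gamma(s_j,t)\dd t\le C\varpi s_j^\lambda\,2^{-j\lambda(1/\ell+\eps_2)}2^{-j(p-1)/\ell'}=C\varpi k^\lambda2^{-j(\kappa/\ell'+\lambda\eps_2)}.
\]
This is summable in $j$ because $\kappa\ge0$. The part of $\Gamma$ where $w\le s_2$ contributes at most $C\varpi k^\lambda$ to the inflow. Therefore
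\[
\int_I\int_\Gamma\psi^-u^\lambda\dd S\dd t\le C_4\varpi Y.
\]
Identity \eqref{weak} with $\zeta\equiv1$ now gives $Y\le\mathcal M(t_1)+C_4\varpi Y$. Hence
\[
\max_I\mathcal M\le\e^{2C_4\varpi}\mathcal M(t_1)\qquad\text{whenever }\varpi\le\varpi_0:=\min\Big\{\frac1{2L},\frac1{2C_4}\Big\}.
\]

Consider $[i,i+1]\cap[0,t]$. If $P_i\le\varpi_0$, we use the last estimate once. Otherwise we split this interval into at most $2(P_i/\varpi_0)^\ell$ intervals, on each of which the $L^\ell$-norm of $\Psi$ is at most $\varpi_0$. In both cases $\mathcal M$ grows by a factor of at most $\exp(C(P_i+P_i^\ell))$. Multiplying these factors proves the theorem.
\end{proof}

\section{Estimates for the essential supremum}\label{supsec}

We begin with the short-time estimate, which holds for every $\lambda>0$. Note that $\alpha>\alpha_*$ implies $\kappa+\alpha\eps_0>0$.

\begin{theorem}\label{local}
Under Assumptions \ref{A} and \ref{B}, one has for $0<t\le T$ that
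\begin{equation}\label{locest}
\|u(\cdot,t)\|_{L^\infty(U)}\le C\max\Big\{k,\ \Big(\frac{Y^{\eps_0}}t\Big)^{\frac1{\kappa+\alpha\eps_0}}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $t_*\in(0,T]$ and $s=2^Jk$, where $J\ge1$ will be chosen later. For $i\ge0$, let
\[
\theta_i=2^{-i},\qquad l_0=s,\qquad l_i'=(1+\theta_i)l_i,\qquad l_{i+1}=(1+\theta_i)l_i',\qquad I_i=[(1-2^{-i})t_*,t_*].
\]
Then $s\le l_i\le\e^4s$. Define
\[
y_i=\sup_{j\ge0}\Big\{(2^jl_i)^\alpha\sup_{I_i}m(2^jl_i,t)+(2^jl_i)^{\alpha+\kappa}\int_{I_i}D_{2^jl_i,\theta_i}\dd t\Big\}.
\]
We claim that
\begin{equation}\label{claim}
y_i\le\bar y_i:=C_0Y4^{-i/\eps}\qquad\text{for all }i\ge0,
\end{equation}
provided that the following number is small enough:
\[
\omega=t_*^{-1}Y^{\eps_0}s^{-\kappa-\alpha\eps_0}+(k/s)^{(\alpha-\alpha_*)\eps}.
\]

For $i=0$, the claim follows from Proposition \ref{weaktype}. Assume that it holds for $i$. Fix $j\ge0$, and let $(\bar s,\bar\theta)$ be either $(2^jl_i',\theta_i)$ or $(2^jl_{i+1},\theta_{i+1})$. Take a function $0\le\chi(t)\le1$ that vanishes at the left end of $I_i$, equals $1$ on $I_{i+1}$, and has $0\le\chi'\le2^{i+1}/t_*$. Multiply \eqref{en2} by $\chi$, integrate, and use the upper bound in \eqref{Em}. This yields
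\begin{multline}\label{dg}
\bar s^{\alpha-\lambda}\sup_{I_{i+1}}E_{\bar s,\bar\theta}+\bar\theta^{p-1}\bar s^{\alpha+\kappa}\int_{I_{i+1}}D_{\bar s,\bar\theta}\dd t\\
\le C2^i\sum_{j'\ge0}\int_{I_i}\Big[\frac{(2^{j'}\bar s)^\alpha}{t_*}m(2^{j'}\bar s,t)+G(2^{j'}\bar s,t)\Big]\dd t.
\end{multline}

To the term with index $j'$ we apply Lemma \ref{onelevel} on $I_i$, with lower level $2^{j+j'}l_i$, upper level $2^{j'}\bar s$, $\theta=\theta_i$ and $y=\bar y_i$. In that lemma we then have
\[
\Delta\le\bar y_i,\qquad y^{\eps_0}\le C4^{-i}Y^{\eps_0},\qquad \eta\le4^{-i}\Big(\frac k{2^{j'}s}\Big)^{(\alpha-\alpha_*)\eps}.
\]
The resulting series in $j'$ are geometric and convergent. So the right-hand side of \eqref{dg} is at most $C2^{-i}\omega\bar y_i$.

The first choice of $(\bar s,\bar\theta)$, with the lower bound in \eqref{Em}, controls the first term in $y_{i+1}$. The second choice controls the second term. Each loses a factor of at most $C2^i$. Hence $y_{i+1}\le C_5\omega\bar y_i$, and \eqref{claim} follows if $C_5\omega\le4^{-1/\eps}$.

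This condition holds when $s$ exceeds a sufficiently large multiple of the maximum in \eqref{locest} at $t=t_*$. We take the smallest $J\ge1$ for which $s$ does so. Letting $i\to\infty$ in \eqref{claim} gives $m(\e^4s,t_*)=0$. Since $\phi>0$, we conclude that $u(\cdot,t_*)\le w(\cdot,t_*)\le\e^4s$ a.e.
\end{proof}

\begin{corollary}\label{cont}
Let $\alpha\ge\lambda$, $\alpha>\alpha_*$ and $T<\infty$. Let $u$ be a solution on $[0,T)$ that satisfies \eqref{class} on compact subintervals. If $\sup_{t<T}\int_U\phi u^\alpha\dd x<\infty$, then $u$ is bounded in $U\times(t_0,T)$ for every $t_0>0$.
\end{corollary}

\begin{proof}
The numbers $Y$ and $P$ can be chosen independently of the initial time. Apply Theorem \ref{local} on $[t-\delta,t]$, with a fixed small $\delta\le t_0$.
\end{proof}

The main result is the following.

\begin{theorem}\label{global}
Let $\Lambda\le1$, and let Assumption \ref{A} hold with $\ell<\infty$. Let $u$ be any solution of \eqref{pb} on $[0,T)$, where $0<T\le\infty$, and put $Y_0=1+\int_U\phi u_0^\lambda\dd x$. Then, for all $t\in(0,T)$,
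\begin{equation}\label{globest}
\|u(\cdot,t)\|_{L^\infty(U)}\le C\e^{C\mathcal P(t)}\Big\{Y_0^{1/\lambda}+\Big(\frac{Y_0^{\eps_0}}t\Big)^{\frac1{\kappa+\lambda\eps_0}}\Big\},
\end{equation}
where $\mathcal P$ is given by \eqref{Pdef}. The constant $C$ does not depend on $T$, $u_0$ or $\psi$. In particular, if $\mathcal P$ is bounded, then $u$ is bounded uniformly for $t\ge1$.
\end{theorem}

\begin{proof}
Fix $t$ and take $\alpha=\lambda$. By Theorem \ref{mass}, the number $Y=Y_0\e^{C\mathcal P(t)}$ bounds $1+\int_U\phi u^\lambda\dd x$ on $[0,t]$. The number $P=1+\mathcal P(t)$ bounds the $L^\ell$-norm of $\Psi$ on every subinterval of $[0,t]$ of length at most $1$. Let
\[
k^\lambda=LYP^{1/\eps_2},\qquad \delta_0=k^{-\kappa}\big(2LP^{1+1/\eps_2}\big)^{-\ell'}\le1,\qquad \delta=\min\{t,\delta_0\}.
\]
Since $\beta\le\kappa$,
\[
\int_{t-\delta}^t(k^\beta+\Psi)\le\delta k^\kappa+P\delta^{1/\ell'}\le L^{-1}P^{-1/\eps_2}=Yk^{-\lambda}.
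\]
So Assumption \ref{B} holds on $[t-\delta,t]$, and Theorem \ref{local} gives
\[
\|u(\cdot,t)\|_{L^\infty(U)}\le Ck+C\Big(\frac{Y^{\eps_0}}t\Big)^{\frac1{\kappa+\lambda\eps_0}}+C\Big(\frac{Y^{\eps_0}}{\delta_0}\Big)^{\frac1{\kappa+\lambda\eps_0}}.
\]
Since $Y\le k^\lambda$, the last term is at most $CkP^C$. As $P\le\e^{\mathcal P(t)}$, we obtain \eqref{globest}.
\end{proof}

\begin{example}
Consider an ideal gas and the two-term law in $\R^3$. Then $\lambda=1/2$, $p=3/2$ and $\kappa=0$. Suppose that $\phi$ and $\psi^-$ are bounded, that $a_0,a_1\in L^\sigma(U)$ for some $\sigma>3$, and that $1/\phi\in L^\mu(U)$ for some $\mu>0$. Assumption \ref{A} holds with $\tau=q=\infty$ and large $\ell$. For all $t>0$, the density satisfies
\[
\|u^{1/2}(\cdot,t)\|_{L^\infty(U)}\le C\e^{Ct}\big(1+t^{-\frac{2\sigma}{\sigma-1}}\big)\Big(1+\int_U\phi u_0^{1/2}\dd x\Big),
\]
where $C$ now depends also on $\sup\psi^-$. The hypotheses of \cite{CHK} in this case require $a_0$, $a_1$, $a_1^{-1/2}$ and $1/\phi$ to be integrable to powers greater than $8$.
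\end{example}

\begin{remark}\label{compare}
Suppose that $\phi$ is bounded, as a porosity is. We check that the hypotheses of \cite[Theorem 4.6]{CHK} imply ours. The symbols $W_1$, $W_3$, $p_i$, $q_i$, $\widetilde\kappa$, $\beta_1$ are those of that paper.

One has $M\le CW_1^{-1/(p-1)}$, $B\le W_3$ and $\widetilde\kappa<1+p/(4n)$. So their assumptions give the integrability in Assumption \ref{A} with
\[
\sigma=q_5,\qquad q=\ell=q_3,\qquad \tau=\mu=4n/p,\qquad z:=n\Big(\frac1{q_5}+\frac{p'}{q_3}\Big)\le n(p_6-1)<\frac p4.
\]
Using $n-1+p\le np$, we find
\[
b-\frac n\tau\ge\frac p2,\qquad d\le\frac{5n}4,\qquad d\eps_2\ge(p-1)\Big(\frac{15}{16}-z\Big).
\]
Thus \eqref{H1} and \eqref{H2} hold. Their exponent $\beta_1$ for the initial data exceeds each of
\[
\lambda+1,\qquad \frac{2n}{p-1}\,p(2\lambda-1),\qquad \frac{-n\kappa}{(p-1)(1/2-z)},
\]
and hence it exceeds $\alpha_*$. So Theorem \ref{local} applies with $\alpha=\beta_1$. By Corollary \ref{cont} and the $L^{\beta_1}_\phi$-bound of \cite[Theorem 3.3]{CHK}, we get boundedness away from $t=0$ on their whole time interval.
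\end{remark}

\section{Blow-up and optimality}\label{sharp}

In this section $\Z$ is given by \eqref{grav}, and $\vec g=|\vec g|\vec e$ with $|\vec e|=1$. Let $\phi$ and the $a_i$ be constants. For $V>0$, put
\[
H(s)=|\vec g|s^{2\lambda}+\sum_{i=0}^Na_i(Vs^\lambda)^{1+\bar\alpha_i}.
\]
Suppose that $f'=H(f)$. Then the travelling wave $u=f(\vec e\cdot x+Vt/\phi+\text{const})$ satisfies
\[
\nabla u+\Z(u)=g(Vu^\lambda)Vu^\lambda\vec e,
\]
which means
\begin{equation}\label{wave}
\X(\nabla u+\Z(u))=Vu^\lambda\vec e.
\end{equation}
Hence $u$ solves \eqref{pb}, in any domain, with $\psi=-V\vec e\cdot\vec\nu$. It describes a gas moving with constant velocity.

If $\vec g\ne0$, then $H(s)\ge cs^\Lambda$ for all $s>0$. For $\Lambda=1$ the wave therefore grows exponentially, so exponential growth in time cannot be removed from \eqref{globest}. For $\Lambda>1$ it blows up.

\begin{theorem}\label{blow}
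Let $\Lambda>1$ and $\vec g\ne0$, let $\phi$ and the $a_i$ be constants, and let $U$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] For every small $V>0$ there is a smooth positive solution on $\bar U\times[0,\phi/V)$, with $\psi$ independent of $t$ and $|\psi|\le V$, such that $\max_{\bar U}u(\cdot,t)\to\infty$ as $t\to\phi/V$.
\item[\rm(ii)] If $\psi\le-\psi_0<0$, there is no solution $u\in C^{2,1}(U\times(0,\infty))$ such that $u$ and $\nabla u$ are continuous and $u>0$ on $\bar U\times[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $z_V=\int_0^\infty\dd s/H(s)\in(0,\infty]$. Define $f$ on $(-z_V,0)$ by
\begin{equation}\label{fdef}
\int_{f(z)}^\infty\frac{\dd s}{H(s)}=-z.
\end{equation}
Then $f'=H(f)>0$, $f(z)\to\infty$ as $z\to0$, and $f(z)\to0$ as $z\to-z_V$.

(i) As $V\to0$, monotone convergence gives $z_V\to\int_0^\infty|\vec g|^{-1}s^{-2\lambda}\dd s=\infty$. When $z_V>1+\operatorname{diam}U$, take
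\begin{equation}\label{bu}
u(x,t)=f\Big(\vec e\cdot x-\max_{y\in\bar U}\vec e\cdot y-1+\frac{Vt}\phi\Big).
\end{equation}

(ii) Suppose that such a solution $u$ exists. Take $V=\psi_0/2$, and extend $f$ by zero to the left of $-z_V$ if $z_V<\infty$. Let
\[
\underline u=f\Big(\vec e\cdot x-z_0+\frac{Vt}{2\phi}\Big),
\]
with $z_0$ so large that $\underline u<u$ at $t=0$. The function $\underline u$ satisfies \eqref{wave}, but it travels at half the speed of the wave. It blows up in finite time. So there are a first time $t_1>0$ and a point $x_1\in\bar U$ at which $\underline u=u>0$.

The map $\X$ is the inverse of the gradient of $F\mapsto\sum_ia_i|F|^{2+\bar\alpha_i}/(2+\bar\alpha_i)$, whose Hessian is continuous and at least $a_0$ times the identity. Hence $\X$ is $C^1$, with a symmetric positive definite Jacobian.

If $x_1\in U$, then $\nabla u=\nabla\underline u$, $D^2u\ge D^2\underline u$ and $u_t\le\underline u_t$ at $(x_1,t_1)$. At this point,
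\[
\phi(\underline u^\lambda)_t\ge\phi(u^\lambda)_t=\nabla\cdot\X(\nabla u+\Z(u))\ge\nabla\cdot\X(\nabla\underline u+\Z(\underline u))=2\phi(\underline u^\lambda)_t.
\]
This is impossible, since $\underline u_t>0$ there.

If $x_1\in\Gamma$, then $\nabla u-\nabla\underline u$ is a non-positive multiple of $\vec\nu$ at $(x_1,t_1)$. The monotonicity of $\X$ gives
\[
\psi_0u^\lambda\le\X(\nabla u+\Z(u))\cdot\vec\nu\le\X(\nabla\underline u+\Z(\underline u))\cdot\vec\nu\le Vu^\lambda,
\]
which is again impossible.
\end{proof}

For the next two theorems we take $\vec e$ in the $x_n$-direction, write $x=(x',x_n)$, and use the $C^1$-domains
\[
U_\delta=\{|x'|^{1+\delta}+|x_n+1|^{1+\delta}<1\},\qquad 0<\delta<1.
\]
Put $n_\delta=1+(n-1)/(1+\delta)$, so that $n_\delta\to n$ as $\delta\to0$. The slice $U_\delta\cap\{x_n=-z\}$ and the boundary piece $\partial U_\delta\cap\{x_n>-z\}$ both have area at most $Cz^{n_\delta-1}$.

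In a homogeneous medium with bounded $\psi$, all the exponents in Assumption \ref{A} may be taken infinite. Then
\[
\alpha_*=n(\Lambda-1)^+.
\]
The two numbers that make up this expression, $n(\lambda/(p-1)-1)$ and $n(2\lambda-1)$, already occur among the restrictions on $\alpha$ in \cite{CHK1} and \cite{CHK2}. The next theorem shows that $\alpha_*$ cannot be lowered.

\begin{theorem}\label{optalpha}
In the setting of Theorem \ref{blow}, let $0<\alpha<n(\Lambda-1)$. For small $\delta$, the solution \eqref{bu} in $U_\delta$ blows up while $\int_{U_\delta}u^\alpha\dd x$ stays bounded.
\end{theorem}

\begin{proof}
From \eqref{fdef} and $H(s)\ge cs^\Lambda$ we get $f(-z)\le Cz^{-1/(\Lambda-1)}$. Also $u(x,t)\le f(x_n)$ for $t<\phi/V$. Hence
\[
\int_{U_\delta}u^\alpha\dd x\le C\int_0^2z^{n_\delta-1-\alpha/(\Lambda-1)}\dd z.
\]
The last integral is finite once $\alpha<n_\delta(\Lambda-1)$.
\end{proof}

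Finally, we show that \eqref{H2} is optimal in all four of its exponents at once.

\begin{theorem}\label{optint}
Let $\Lambda\le1$ and $\vec g=0$. Let $\sigma,q,\ell\in[1,\infty]$ and $\mu\in(0,\infty]$ satisfy
\begin{equation}\label{rev}
\Big(1-\frac1\ell\Big)\Big(p-\frac{n(p-1)}\sigma\Big)<1+\frac{n-1}q+\frac n{\mu\ell}.
\end{equation}
Then there are a $C^1$-domain $U$ and a family of problems \eqref{pb}, with $u_0=0$, $\phi\le1$ and $a_i\ge1$, that have the following two properties. The norms
\[
\|M\|_{L^\sigma(U)},\qquad \|1/\phi\|_{L^\mu(U)},\qquad \|\psi\|_{L^\ell(0,1;L^q(\Gamma))}
\]
are uniformly bounded. The problems have solutions on $[0,1]$ for which $\|u(\cdot,1)\|_{L^\infty(U)}$ is arbitrarily large.
\end{theorem}

\begin{proof}
Let $U=U_\delta$ and $\chi=\max\{0,(p-1)(1-n_\delta/\sigma+\delta)\}$. For small $\delta$,
\begin{equation}\label{chi}
\chi\le\frac{n_\delta-1}q+\frac1\ell\Big(1+\frac{n_\delta}\mu+\chi\Big).
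\end{equation}
Indeed, this is trivial if $\chi=0$. With $\chi=(p-1)(1-n/\sigma)$ and $n$ in place of $n_\delta$, the strict form of \eqref{chi} is exactly \eqref{rev}, so the other case follows by continuity.

For small $r>0$, put
\[
A=r^{-n_\delta/\sigma},\qquad \varphi=r^{n_\delta/\mu},\qquad V=r^{-\chi},\qquad t_r=\varphi r/V<1.
\]
In the cap $U\cap\{x_n>-r\}$, let $a_i=A$ for all $i$ and $\phi=\varphi$. Elsewhere let $a_i=\phi=1$. Let $\psi=-V\vec e\cdot\vec\nu$ when $x_n>-r$ and $1-t_r<t<1$, and $\psi=0$ otherwise. The cap has volume at most $Cr^{n_\delta}$, so the first two norms are bounded. The third is at most $CVr^{(n_\delta-1)/q}t_r^{1/\ell}$, which is bounded by \eqref{chi}.

Form $H$ with the coefficients of the cap. Since $\lambda<1$ and $\Lambda\le1$, the function $1/H$ is integrable at $0$ but not at infinity. So we can define $f\in C^1(\R)$ by $f(z)=0$ for $z\le0$ and
\[
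\int_0^{f(z)}\frac{\dd s}{H(s)}=z\qquad\text{for }z>0.
\]
Let $u=f(x_n+V(t-1+t_r)/\varphi)$ for $0\le t\le1$. This function vanishes outside the cap, and it vanishes everywhere for $t\le1-t_r$. It satisfies \eqref{wave}, and $f^\lambda$ is locally absolutely continuous. Hence $u$ is a solution with $u_0=0$, and $\|u(\cdot,1)\|_{L^\infty(U)}=f(r)$.

It remains to show that $f(r)\to\infty$ as $r\to0$. We have $AV\ge1$ and $AV^{1/(p-1)}\ge r^{-1-\delta}$. Fix $R\ge1$. Since $\lambda\le p-1$, for $0<s\le R$,
\[
H(s)\ge s^\lambda+r^{-1-\delta}s^{\lambda/(p-1)}\ge s^\lambda+r^{-1-\delta}s/R.
\]
Splitting the integral at $s_r=r^{2/(1-\lambda)}$, we get
\[
\int_0^R\frac{\dd s}{H(s)}\le\frac{r^2}{1-\lambda}+Rr^{1+\delta}\ln\frac R{s_r}<r
\]
for small $r$. Thus $f(r)>R$.
\end{proof}

\begin{remark}
The range $\Lambda\le1$ in Theorem \ref{global} is exact, including its endpoint. We have not decided the case of equality in \eqref{H2}, nor the case $\alpha=\alpha_*$. We also do not claim that $\alpha_*$ is optimal for rough media, or that \eqref{H1} is optimal. The latter condition plays no role in the gas case with bounded porosity.
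\end{remark}

\end{document}
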